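\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{question}[thm]{Open Question}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{Completing Open Riemannian Manifolds with Lower Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open Riemannian manifolds of dimension $n$ with $\Ric\ge -K$, assuming nothing about the boundary or the volume. For $n\le 4$ we prove that the metric can be made complete by a conformal change which fixes all points at distance more than $\delta$ from the boundary and keeps $\Ric\ge -K-C(\sqrt K/\delta+1/\delta^2)$, with $C$ universal. Compact pieces of the inner regions then embed in closed manifolds of the same dimension with such a bound. So limits of these open manifolds, collapsed or not, are locally isometric to limits of closed manifolds. The dimension restriction is sharp: for every $n\ge5$ we give explicit examples with nonnegative Ricci curvature for which no such conformal change exists.
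\end{abstract}

\section{Introduction}

Gromov's compactness theorem \cite{Gromov} and the structure theory of Cheeger and Colding \cite{ChCo1,ChCo3} are about complete manifolds with a lower bound on Ricci curvature. Many manifolds that one meets are incomplete, such as domains, covers of balls and regular parts of singular spaces. Perales and Sormani \cite{PS} studied sequences of such manifolds with no assumption on the boundary. They proved compactness for the regions which stay a definite distance from the boundary, glued the limits of these regions together, and asked which properties of limits of closed manifolds survive.

\begin{defn}[\cite{PS}]
An open manifold, $(M,g)$, is a connected and possibly incomplete Riemannian manifold all of whose points are interior points. Its boundary is $\partial M=\bar M\setminus M$, where $\bar M$ is the metric completion. We write $\rho(x)=d(x,\partial M)$ and call $M^\delta=\{\rho>\delta\}$ the $\delta$ inner region.
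\end{defn}

The compactness theorem of \cite{PS} was extended by Perales \cite{Perales} and Xu \cite{Xu}, and a local synthetic theory was developed by Ambrosio, Nobili, Renzi and Vitillaro \cite{ANRV}. These works rebuild parts of the global theory in a local setting. We ask whether the two settings differ at all. \emph{Is every inner region part of a complete manifold of the same dimension, with a lower Ricci bound depending only on $\delta$ and the original bound?}

Some loss in the bound is unavoidable:

\begin{ex}\label{ex-tree}
Remove a closed disk of radius $\delta$ from the square flat torus of side $10\delta$, and let $M$ be the universal cover of what is left. Then $M$ is flat, and $M^\delta$ is connected with exponential volume growth at a rate $c/\delta$. By volume comparison, a complete surface containing $M^\delta$ has curvature $\le -c'/\delta^2$ somewhere.
\end{ex}

Pigola and Veronelli \cite{PV} studied the problem of finding complete extensions with a given curvature bound. Their existence results for lower Ricci bounds need a convex boundary, and the extension procedure of Wong \cite{Wong} needs bounds on the second fundamental form. Any open manifold is conformal to a complete one \cite{NO}, even to one of bounded geometry \cite{MN}, but these theorems give no uniform control on a metric which is left unchanged on $M^\delta$. Hochard \cite{Hochard} found a uniform conformal completion when the full curvature tensor is bounded, and this is a basic tool for local Ricci flow \cite{ST}.

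The difficulty under a Ricci bound is that the Ricci tensor of $e^{2w}g$ involves $\Hess w$, while comparison geometry controls only Laplacians. The time changes of Sturm and Han--Sturm \cite{Sturm,HS} avoid the Hessian, at the price of weighting the measure and increasing the dimension parameter. We prove that in low dimensions this price need not be paid. Throughout, $C$ and $c$ are positive universal constants which may change from line to line.

\begin{thm}\label{main-thm}
Let $(M,g)$ be an open manifold of dimension $2\le n\le4$ with $\Ric\ge -K$, where $K\ge 0$. Let $\delta>0$ and $0<\vare\le 1/(1+\delta\sqrt K)$. Then there is $w\in C^\infty(M)$ such that
\be\label{main-w}
w=0 \textrm{ on } M^\delta,\qquad
\Big|\,w-\log\frac{\delta}{\min\{\rho,\delta\}}\,\Big|\le C\vare \textrm{ on } M,
\ee
and the metric $\hat g=e^{2w}g$ is complete with
\be\label{main-ric}
\Ric_{\hat g}\ge -\Big(K+\frac{C}{\vare\delta^2}\Big)\hat g .
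\ee
\end{thm}

The largest allowed $\vare$ gives $\Ric_{\hat g}\ge -K_\delta$, where
\be
K_\delta=K+C\big(\sqrt K/\delta+1/\delta^2\big).
\ee
For $K=0$ this has the optimal order by Example~\ref{ex-tree}. There is no hypothesis on volume, diameter or topology. For a compact piece of $M^\delta$ we can do better than completeness. Let $T_r(E)$ denote the open $r$ neighborhood of $E$.

\begin{thm}\label{closed-thm}
Let $M$, $K$, $\delta$ be as in Theorem~\ref{main-thm} and let $E\subset M^\delta$ be compact and connected. Then $T_{\delta/2}(E)$ is Riemannian isometric to an open subset of a closed $n$ dimensional manifold, $N$, with $\Ric\ge -K_\delta$.

If $\vol B(x,r)\ge vr^n$ for all $x\in T_\delta(E)$ and $r<\min\{\delta,\rho(x)\}$, then $N$ may be chosen so that $\vol B(y,r)\ge c\,vr^n$ for all $y\in N$ and $r\le\delta$.
\end{thm}

It follows that for $n\le 4$ the limits of inner regions are locally isometric to limits of closed $n$ dimensional manifolds with a uniform lower Ricci bound [Theorem~\ref{limit-thm}, Corollary~\ref{glued-cor}]. Every local property of the latter spaces therefore holds for the former, whatever global methods were used to prove it.

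Theorem~\ref{main-thm} is false in every higher dimension:

\begin{thm}\label{counter-thm}
For every $n\ge5$ and $\Lambda>0$ there is an open $n$ dimensional manifold, $(M,g)$, with $\Ric\ge0$, and a point $o\in M^1$, such that no complete metric $e^{2w}g$ with $w(o)\le0$ has $\Ric\ge-\Lambda$.
\end{thm}

So uniform conformal completions exist exactly when $n\le4$. Theorem~\ref{counter-thm} does not exclude completions which are not conformal, and we leave their existence for $n\ge5$ undecided [Open Question~\ref{q-high}].

Section~\ref{sect-background} reviews the standard results we need. In Section~\ref{sect-barrier} we construct barrier functions with a universal upper bound on $\Delta+2\lambda_{\max}(\Hess)$ [Proposition~\ref{barrier}]. This is the main step. We solve a fully nonlinear equation and estimate the solution with the Bochner formula. The estimate rests on an algebraic inequality of the type introduced by Cordes \cite{Cordes}; Benatti and Violo \cite{BV} used such inequalities under lower Ricci bounds to study the $p$-Laplacian. In dimension four we are exactly at the endpoint of the Cordes condition, where the inequality does not control the Hessian. We get around this by using the $4$-Laplacian and a covering argument.

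Theorems~\ref{main-thm} and~\ref{closed-thm} are proven in Section~\ref{sect-complete} and applied to limit spaces in Section~\ref{sect-limits}. The examples of Theorem~\ref{counter-thm} are built in Section~\ref{sect-counter}.

\section{Background}\label{sect-background}

Here we fix notation and state the known results that will be applied.

\subsection{Balls which Avoid the Boundary}

If $r<\rho(p)$, then $\bar B(p,r)$ is compact and its points are joined to $p$ by minimizing geodesics (cf.\ \cite{BBI}). Suppose that
\be\label{normalize}
2\le n\le 4,\qquad \bar B(p,30) \textrm{ is compact},\qquad \Ric\ge-1 \textrm{ on } B(p,30),
\ee
and write $B_r=B(p,r)$. The following three facts are usually stated for complete manifolds, but their proofs use only the metric on $B_{30}$.

\begin{thm}[Bishop--Gromov \cite{Gromov}]\label{BG}
For $y\in B_2$ and $0<r\le R\le 20$,
\[
\vol B(y,r)\ge c\,(r/R)^n\vol B(y,R).
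\]
\end{thm}

\begin{thm}[Poincar\'e inequality, see {\cite[Theorem 2.11]{ChCo96}}]\label{Poincare}
For $y\in B_2$, $r\le1$ and smooth $u$, with $u_B$ the mean of $u$ over $B$,
\[
\fint_{B(y,r)}|u-u_{B(y,r)}|\le Cr\fint_{B(y,2r)}|\nabla u|.
\]
\end{thm}

\begin{thm}[Cheeger--Colding {\cite[Theorem 6.33]{ChCo96}}]\label{cutoff}
For $k=1,\dots,7$ there is a smooth $\phi_k:M\to[0,1]$, equal to $1$ on $B_k$ and compactly supported in $B_{k+1}$, with $|\nabla\phi_k|+|\Delta\phi_k|\le C$.
\end{thm}

\subsection{Conformal Changes}

If $\hat g=e^{2w}g$ and $v$ is a unit vector for $g$, then
\be\label{conformal}
\Ric_{\hat g}(v,v)=\Ric_g(v,v)-\Delta w-(n-2)\Hess w(v,v)-(n-2)\big(|\nabla w|^2-dw(v)^2\big).
\ee
Let $\lambda_{\max}$ denote the largest eigenvalue, and define
\be
\PP u=\Delta u+2\lambda_{\max}(\Hess u),\qquad \QQ u=\PP u+2|\nabla u|^2 .
\ee
The operator $\PP$ is subadditive and positively homogeneous. If $\Phi$ is concave and nondecreasing, then
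\be\label{chain}
\PP(\Phi(u))\le\Phi'(u)\,\PP u+\Phi''(u)|\nabla u|^2 .
\ee

\begin{lem}\label{lem-conf}
If $2\le n\le4$ and $\QQ w\le L$ at a point, where $L\ge0$, then $\Ric_{\hat g}\ge\Ric_g-Lg$ at that point.
\end{lem}

\begin{proof}
If $\Delta w>0$ then $\lambda_{\max}(\Hess w)>0$, so $\Delta w\le \QQ w$. Thus $\Delta w\le L$ in any case. With $t=(n-2)/2\in[0,1]$, the terms subtracted in (\ref{conformal}) add up to at most $(1-t)\Delta w+t\,\QQ w\le L$.
\end{proof}

\subsection{A Bellman Equation}

For a symmetric $n\times n$ matrix $A$, let
\be
\mu(A)=\log\Big(\frac1n\tr e^A\Big)=\max_B\big(\tr(BA)-\tr(B\log B)\big)-\log n,
\ee
where the maximum is over symmetric $B\ge0$ of trace one. The function $\mu$ is smooth, its derivative is the positive matrix $e^A/\tr e^A$, and
\be\label{mu}
\max\Big\{\frac{\tr A}{n},\ \lambda_{\max}(A)-\log n\Big\}\le\mu(A)\le\lambda_{\max}(A).
\ee
We need the Evans--Krylov estimate in the following form.

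\begin{thm}[see Safonov \cite{Safonov}]\label{EK}
Let $u$ be a classical solution of
\[
\sup_m\big(a_m^{ij}\partial_i\partial_ju+b_m^i\partial_iu+c_mu+f_m\big)=0
\]
on the unit ball of $\R^n$, where the $a_m$ are uniformly elliptic, $c_m\le0$, and all coefficients are uniformly bounded in $C^1$. There is $\alpha\in(0,1)$, depending only on $n$ and the ellipticity, such that the $C^{2,\alpha}$ norm of $u$ on the ball of radius $1/2$ is bounded in terms of these data and $\sup|u|$.
\end{thm}

\begin{lem}\label{lem-solve}
Let $N$ be a closed Riemannian manifold, let $\theta:N\to[0,1]$ and $F:N\to\R$ be smooth, and let $\tau>0$. There is a smooth solution of
\be\label{pde}
\tau\big(\Delta u+2\theta\,\mu(\Hess u)\big)=u-F
\ee
with $\min F\le u\le\max F$.
\end{lem}

\begin{proof}
Replace $\theta$ by $t\theta$ with $t\in[0,1]$. For $t=0$ the equation is linear and solvable. The linearization at any solution is an elliptic operator with zeroth order coefficient $-1$, so it is invertible from $C^{2,\alpha}$ to $C^\alpha$. By (\ref{mu}), the left side of (\ref{pde}) is $\le0$ at a maximum of $u$ and $\ge0$ at a minimum, which gives the stated bounds. In a finite atlas with local orthonormal frames, the equation has the form in Theorem~\ref{EK}, with $m=B$, uniformly in $t$. So the set of $t$ for which it is solvable is open and closed. Smoothness follows from the Schauder estimates.
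\end{proof}

The constants in this proof depend on the whole geometry of $N$. We use the lemma only for existence.

\section{Barrier Functions in Dimensions at most Four}\label{sect-barrier}

This section is devoted to the following proposition.

\begin{prop}\label{barrier}
Assume (\ref{normalize}). Then there is a smooth function $b$, compactly supported in $B_4$, such that
\be
-C\le b\le0,\qquad b\le-1\textrm{ on }B_1,\qquad \PP b\le C .
\ee
\end{prop}

\subsection{An Algebraic Inequality}

\begin{lem}\label{lem-cordes}
Let $A$ be a symmetric $n\times n$ matrix with $n\le4$, let $v$ be a unit vector, and let $\theta\in[0,1]$. Set $T=\tr A$ and $f=T+2\theta A(v,v)$. Then
\be\label{cordes}
\tfrac1{12}f^2\le (f-T)\,T+|A|^2 .
\ee
\end{lem}

\begin{proof}
Adding zero rows and columns, we may assume $n=4$. The left side is convex in $\theta$ and the right side is affine, so it is enough to check the endpoints. For $\theta=0$ use $T^2\le4|A|^2$. For $\theta=1$ let $H=I+2v\otimes v$ and $R=I-2v\otimes v$. Then $|H|^2=12$, $|R|^2=4$ and $\langle H,R\rangle=0$. Hence
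\[
f^2=\langle H,A-\tfrac T2R\rangle^2\le12\,|A-\tfrac T2R|^2=12\big(|A|^2+2TA(v,v)\big).\qedhere
\]
\end{proof}

\begin{rmrk}
For $n=4$ and $\theta=1$, both sides of (\ref{cordes}) vanish when $A=R$. This is why we will obtain no bound on $\Hess u$. Closely related algebra underlies the theorem that positive scalar curvature and positive $\sigma_2$ curvature imply positive Ricci curvature in dimension four \cite{CGY}.
\end{rmrk}

\subsection{Integral Estimates}

Assume (\ref{normalize}). Double a compact smooth domain containing $\bar B_{30}$ in its interior, and extend the metric from a neighborhood of $\bar B_{30}$. In this way we regard $B_{30}$ as a ball in a closed manifold, $N$, with no control on the curvature elsewhere. Using the functions of Theorem~\ref{cutoff}, set
\be
F=-\phi_3,\qquad \theta=\phi_4,\qquad \zeta=\phi_6,\qquad V=\vol B_8 .
\ee
For $\tau\in(0,1/2]$, to be chosen later, let $u$ be given by Lemma~\ref{lem-solve} and put
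\be
f=\Delta u+2\theta\,\mu(\Hess u)=(u-F)/\tau .
\ee
Then $-1\le u\le0$. Since $\theta=1$ on $B_4$ and $2\log 4<3$, (\ref{mu}) gives
\be\label{Pu}
\PP u\le f+3\quad\textrm{ on }B_4 .
\ee

\begin{lem}\label{lem-est}
With constants independent of $\tau$,
\be
u\ge F-C\tau,\qquad \int_{B_6}f^2\le CV,\qquad \int_{B_3}|\nabla u|^4\le CV .
\ee
\end{lem}

\begin{proof}
At a minimum point of $u-F=\tau f$ we have $\Delta u\ge\Delta F\ge-C$. By (\ref{mu}), $f\ge(1+2\theta/n)\Delta u\ge-2C$ there. This proves the first estimate.

For the second, we begin outside $B_5$, where $\tau\Delta u=u$ and so $u\Delta u\ge0$. Let $\xi$ be a $1$-Lipschitz function supported in $\bar B_8\setminus B_5$ and equal to $1$ on $B_7\setminus B_6$. Integrating $\xi^2u\Delta u\ge0$ by parts gives
\be\label{cacc}
\int_{B_7\setminus B_6}|\nabla u|^2\le4\int u^2|\nabla\xi|^2\le4V .
\ee
By (\ref{mu}), at each point $\mu(\Hess u)=\Hess u(v,v)$ for some unit vector $v$. So Lemma~\ref{lem-cordes} gives
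\be\label{use-cordes}
\frac1{12}\int\zeta f^2\le\int\zeta(f-\Delta u)\Delta u+\int\zeta|\Hess u|^2 .
\ee
The function $f-\Delta u$ is supported in $B_5$, where $\zeta=1$. Therefore
\[
\int\zeta(f-\Delta u)\Delta u=-\int\zeta\langle\nabla f,\nabla u\rangle+\int\zeta\langle\nabla\Delta u,\nabla u\rangle .
\]
The Bochner formula and $\Ric\ge-1$ give
\[
\int\zeta|\Hess u|^2\le\frac12\int(\Delta\zeta)|\nabla u|^2-\int\zeta\langle\nabla\Delta u,\nabla u\rangle+\int\zeta|\nabla u|^2 .
\]
When we add these, the terms with $\nabla\Delta u$ cancel. The term with $\Delta\zeta$ is at most $CV$ by (\ref{cacc}). For the other two terms, substitute $\nabla u=\nabla F+\tau\nabla f$ and use that $\zeta=1$ on the support of $F$:
\begin{align*}
-\int\zeta\langle\nabla f,\nabla u\rangle&=\int f\Delta F-\tau\int\zeta|\nabla f|^2,\\
\int\zeta|\nabla u|^2&\le2\int|\nabla F|^2+2\tau^2\int\zeta|\nabla f|^2 .
\end{align*}
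As $2\tau^2\le\tau$, (\ref{use-cordes}) becomes
\[
\frac1{12}\int\zeta f^2\le\int f\Delta F+CV\le\frac1{24}\int\zeta f^2+CV,
\]
which proves the second estimate.

For the third, note that by (\ref{Pu}), on $B_4$,
\be\label{4lap}
\operatorname{div}\big(|\nabla u|^2\nabla u\big)=|\nabla u|^2\Delta u+2\Hess u(\nabla u,\nabla u)\le(f+3)|\nabla u|^2 .
\ee
Now let $\xi:N\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_3$ and to $0$ outside $B_4$. Multiply (\ref{4lap}) by $-u\xi^4\ge0$ and integrate by parts. Since $|u|\le1$,
\[
\int\xi^4|\nabla u|^4\le4\int\xi^3|\nabla u|^3+\int\xi^4(|f|+3)|\nabla u|^2 .
\]
By Young's inequality and the second estimate, $\int\xi^4|\nabla u|^4\le C\int_{B_4}(1+f^2)\le CV$.
\end{proof}

Inequality (\ref{4lap}) reflects the known link between Ricci curvature and the $n$-Laplacian in conformal geometry (cf.\ \cite{MQ}).

\subsection{From Integral to Pointwise Estimates}

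Lemma~\ref{lem-est} shows that $u$ is close to $F$ on average when $\tau$ is small. A bound on $\nabla u$ in $L^4$ does not give a pointwise bound in dimension four. It does rule out long connected sets on which $u$ is far from $F$, by a covering argument familiar from \cite{HK}, and the maximum principle rules out short ones.

\begin{lem}\label{lem-point}
If $\tau$ is less than a universal constant, then $u\le-1/2$ on $B_1$.
\end{lem}

\begin{proof}
Suppose $u(x)>-1/2$ for some $x\in B_1$, and let $W$ be the component of $\{u>-1/2\}\cap B_2$ containing $x$. If $\bar W\subset B_2$, then $u=-1/2$ on $\partial W$, so $u$ has a local maximum in $W$. At that point $f\le0$, and hence $u\le F=-1$, which is absurd. So $\bar W$ meets $\partial B_2$, and
\be\label{long}
d(p,\cdot)\textrm{ takes every value in }(1,2)\textrm{ on }W.
\ee

For $y\in B_2$ we have $B_8\subset B(y,10)$. So by Theorem~\ref{BG} and $n\le 4$,
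\be\label{vol-lower}
\vol B(y,r)\ge c\,r^4V\qquad\textrm{for }r\le1 .
\ee
Let $\sigma\in(0,1/2]$ and $y\in W$. On $B(y,\sigma)$ we have $u+1=\tau f$. By Lemma~\ref{lem-est} and (\ref{vol-lower}),
\be\label{tau-sigma}
\fint_{B(y,\sigma)}|u+1|\le C\tau/\sigma^2\le1/4,
\ee
provided $\tau\le c\sigma^2$. Then $u(y)-u_{B(y,\sigma)}\ge1/4$. Write $u(y)$ as the limit of the means of $u$ over $B(y,2^{-k}\sigma)$ and apply Theorem~\ref{Poincare} to successive differences. With $r_k=2^{1-k}\sigma$, H\"older's inequality and (\ref{vol-lower}) give
\[
\frac14\le C\sum_{k\ge0}r_k\Big(\fint_{B(y,r_k)}|\nabla u|^4\Big)^{1/4}\le C\sum_{k\ge0}\Big(\frac1V\int_{B(y,r_k)}|\nabla u|^4\Big)^{1/4}.
\]
Since $\sum_k(r_k/\sigma)^{1/4}$ is a universal constant, one of these radii, $r_y\le1$, satisfies
\be\label{good-ball}
\int_{B(y,r_y)}|\nabla u|^4\ge c\,V\,r_y/\sigma .
\ee

By the Vitali covering lemma there are disjoint balls $B(y_i,r_{y_i})\subset B_3$ such that the balls $B(y_i,5r_{y_i})$ cover $W$. By (\ref{long}), $\sum_i10r_{y_i}\ge1$. Summing (\ref{good-ball}) gives $\int_{B_3}|\nabla u|^4\ge cV/\sigma$. This contradicts Lemma~\ref{lem-est} when $\sigma$ is a small universal constant. We fix such a $\sigma$ and then require $\tau\le c\sigma^2$.
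\end{proof}

We can now prove Proposition~\ref{barrier}:

\begin{proof}
Fix a universal $\tau$ so small that Lemma~\ref{lem-point} applies and $u\ge F-1/4$. Fix a smooth, concave, nondecreasing function $\Phi$ with $\Phi=0$ on $[-1/4,\infty)$ and $\Phi(-1/2)=-1$. Let $b=\Phi(u)$. Then $\Phi(-1)\le b\le0$, and $b\le-1$ on $B_1$. Wherever $F=0$ we have $b=0$, so $b$ is compactly supported in $B_4$ and may be viewed as a function on $M$. On $B_4$, (\ref{chain}), (\ref{Pu}) and $f\le1/\tau$ give $\PP b\le\Phi'(-1)(1/\tau+3)$.
\end{proof}

\section{Complete and Closed Extensions}\label{sect-complete}

In this section $(M,g)$ is an open manifold with $2\le n\le4$ and $\Ric\ge-K$. We assume $\partial M\neq\emptyset$ when proving Theorem~\ref{main-thm}, since otherwise $w=0$ works. We first assemble the barriers into step functions, and then add up infinitely many steps.

\subsection{Step Functions}

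\begin{lem}\label{lem-step}
There is a universal $a\in(0,1)$ with the following property. If $t>30r>0$ and $Kr^2\le1$, then there is $\psi\in C^\infty(M)$ such that
\be
\psi=0\textrm{ on }\{\rho\ge t+4r\},\quad \psi=a\textrm{ on }\{\rho\le t-4r\},\quad |\psi|\le C,\quad \QQ\psi\le C/r^2 .
\ee
\end{lem}

\begin{proof}
Let $\{p_i\}$ be a maximal $r$-separated subset of $\Sigma=\{\rho=t\}$, so that the balls $B(p_i,r)$ cover $\Sigma$. The metric $r^{-2}g$ satisfies (\ref{normalize}) at each $p_i$. Let $b_i$ be the barrier of Proposition~\ref{barrier}. It is supported in $B(p_i,4r)$, and $\PP b_i\le C/r^2$.

If $B(p_i,4r)$ meets a ball $B(x,r)$, then $B(p_i,r/2)\subset B(x,6r)\subset B(p_i,11r)$. The balls $B(p_i,r/2)$ are disjoint, so by Theorem~\ref{BG} this happens for at most $C$ indices $i$. Thus $u=\sum_ib_i$ is smooth, and for a universal $L\ge1$,
\[
-L\le u\le0,\qquad \PP u\le C/r^2 .
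\]
Moreover $u\le-1$ on a neighborhood of $\Sigma$, and $u=0$ where $|\rho-t|\ge4r$.

Fix a smooth, concave, nondecreasing $\chi$ with $\chi(s)=s$ for $s\le-1$ and $\chi(0)=-1/2$. Let $\tilde u=u$ on $\{\rho\le t\}$ and $\tilde u=\chi(u)$ on $\{\rho\ge t\}$. The two formulas agree near $\Sigma$, so $\tilde u$ is smooth. It takes values in $[-L,0]$, and $\PP\tilde u\le C/r^2$ by (\ref{chain}). Finally let $\psi=\Phi(\tilde u)$, where
\[
\Phi(s)=\frac12\log\frac{s+L+1}{L+1/2}.
\]
Then $\Phi(-1/2)=0$ and $a=\Phi(0)\in(0,1)$. On $[-L,0]$ we have $0<\Phi'\le1/2$ and $\Phi''=-2(\Phi')^2$. So (\ref{chain}) gives $\QQ\psi\le\Phi'(\tilde u)\PP\tilde u\le C/r^2$.
\end{proof}

\subsection{Complete Conformal Metrics}

Let $\delta$ and $\vare$ be as in Theorem~\ref{main-thm}. Set $\ell_k=\delta e^{-ka\vare}$ and $\ell_\infty=0$. For $m\in\N\cup\{\infty\}$ let
\be
\rho_m=\min\big\{\delta,\max\{\rho,\ell_m\}\big\}.
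\ee
The case of finite $m$ will be used for Theorem~\ref{closed-thm}.

\begin{prop}\label{prop-layers}
For each $m$ there is $w_m\in C^\infty(M)$, equal to $0$ on $\{\rho\ge\delta\}$ and to $\log(\delta/\ell_m)$ on $\{\rho\le\ell_m\}$, such that
\be\label{wm}
|w_m-\log(\delta/\rho_m)|\le C\vare
\ee
and $\hat g=e^{2w_m}g$ satisfies (\ref{main-ric}).
\end{prop}

\begin{proof}
Let $t_k=(\ell_k+\ell_{k+1})/2$ and $r_k=(\ell_k-\ell_{k+1})/100$. Then $t_k>30r_k$ and $c\vare\ell_k\le r_k\le\vare\delta$. In particular $Kr_k^2\le K\vare^2\delta^2\le1$. Let $\psi_k$ be given by Lemma~\ref{lem-step} for $t_k$ and $r_k$, and set
\[
w_m=\vare\sum_{0\le k<m}\psi_k .
\]
The sum is locally finite. On $\{\rho>\delta\}$ and on $\{\rho<\ell_m\}$ it is a nonnegative constant with the stated value, so (\ref{main-ric}) and (\ref{wm}) hold there.

Near the layer $\{\ell_{k+1}\le\rho\le\ell_k\}$, with $k<m$, we have $\psi_j=a$ for $j<k$ and $\psi_j=0$ for $j>k$. So there
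\[
w_m=\log(\delta/\ell_k)+\vare\psi_k ,
\]
which gives (\ref{wm}). Since $\vare\le1$, we also get $\QQ w_m\le\vare\,\QQ\psi_k\le C/(\vare\ell_k^2)$. By Lemma~\ref{lem-conf},
\[
\Ric_{\hat g}\ge-\Big(K+\frac C{\vare\ell_k^2}\Big)e^{-2w_m}\hat g\ge-\Big(K+\frac C{\vare\ell_k^2}\Big)e^{C\vare}\,\frac{\ell_k^2}{\delta^2}\,\hat g\ge-\Big(K+CK\vare+\frac C{\vare\delta^2}\Big)\hat g .
\]
As $K\vare\le1/(\vare\delta^2)$, this is (\ref{main-ric}).
\end{proof}

We now prove Theorem~\ref{main-thm}:

\begin{proof}
Take $w=w_\infty$. Only completeness remains to be checked. By (\ref{wm}), $\hat g\ge c(\delta/\rho_\infty)^2g\ge cg$. So a Cauchy sequence for $\hat g$ is Cauchy for $g$, and $\log\rho_\infty$ is Lipschitz with respect to $\hat g$. Hence $\rho$ is bounded away from $0$ along the sequence, and its limit lies in $M$.
\end{proof}

\begin{rmrk}
The metric $\hat g$ lifts to a complete metric with the same Ricci bound on every covering space of $M$, and the deck transformations remain isometries. So for $n\le4$ the relative covers of balls studied by Xu \cite{Xu} are domains in complete manifolds of the same dimension with a uniform lower Ricci bound.
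\end{rmrk}

\subsection{Closed Manifolds}

Here we prove Theorem~\ref{closed-thm}.

\begin{proof}
The closure of $T_{3\delta/4}(E)$ is compact and connected. Choose a compact connected domain $\Omega\subset T_\delta(E)$ with smooth boundary which contains it in its interior. Apply Proposition~\ref{prop-layers} to the interior of $\Omega$, with $\delta'=\delta/4$ in place of $\delta$, with $\vare=1/(1+\delta'\sqrt K)$, and with $m$ finite. In this proof $\rho$ and $\rho_m$ refer to $\partial\Omega$. On $T_{\delta/2}(E)$ we have $\rho>\delta'$, so $\hat g=g$ there. Everywhere, $\Ric_{\hat g}\ge-K_\delta$.

Let $\ell=\ell_m$. For large $m$ the set $\{\rho\le\ell\}$ is a smooth collar on which $g=d\rho^2+h_\rho$, for a smooth family of metrics $h_\rho$ on $\partial\Omega$. With $t=\rho/\ell\in[0,1]$, on this collar
\[
\hat g=(\delta')^2\big(dt^2+\ell^{-2}h_{\ell t}\big).
\]
Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ near $0$ and $\chi(t)=t$ near $1$, and replace $h_{\ell t}$ by $h_{\ell\chi(t)}$. Take normal coordinates for $h_0$ about any point of $\partial\Omega$ and dilate them by $1/\ell$. In these coordinates both the old and the new collar metric converge smoothly to a flat product as $m\to\infty$, uniformly in the point. So for large $m$ the new collar has sectional curvature at most $1/\delta^2$ in absolute value. It is a product near $\partial\Omega$. Thus the double, $N$, of $\Omega$ is a smooth closed manifold with $\Ric\ge-K_\delta$, after enlarging the constant in $K_\delta$.

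Now assume the volume hypothesis, which forces $v\le C$. Let $y\in\Omega$ and $r\le\delta$. If $\rho(y)<\ell/2$, then $B_N(y,\delta/8)$ lies in the doubled collar, which is almost Euclidean at this scale, so $\vol B_N(y,r)\ge cr^n$. Otherwise let $s=\rho_m(y)\le2\rho(y)$. The ball $B_g(y,s/4)$ lies in $\Omega$, and $3s/4\le\rho_m\le5s/4$ on it. By (\ref{wm}), the metric of $N$ on this ball lies between two universal multiples of $(\delta/s)^2g$. So $B_N(y,r)$ contains $B_g(y,crs/\delta)$ and has volume at least $c(\delta/s)^n\,v\,(rs/\delta)^n=c\,vr^n$.
\end{proof}

\begin{rmrk}
When $n=3$ and the volume hypothesis holds, $N$ satisfies the assumptions of Simon's theorem on the Ricci flow of globally noncollapsed manifolds \cite{Simon}. Restricting that flow to $T_{\delta/2}(E)$ gives a local Ricci flow for a uniform time, with curvature at most a constant times $1/t$ and a uniform lower Ricci bound. Local flows of this kind were constructed in \cite{Hochard,ST} by iterated conformal changes and restarts of the flow.
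\end{rmrk}

\section{Limits of Inner Regions}\label{sect-limits}

In this section $M_j$ is a sequence of open manifolds of dimension $2\le n\le4$ with $\Ric\ge-K$, and subsets of $M_j$ carry the restricted distance. By a \emph{Ricci limit space} we mean a pointed Gromov--Hausdorff limit of closed manifolds of this same dimension $n$ with a uniform lower Ricci bound. It is noncollapsed if the unit balls about the base points have volume bounded away from zero.

\begin{thm}\label{limit-thm}
Let $E_j\subset M_j^\delta$ be compact connected sets which converge in the Gromov--Hausdorff sense to a compact space $Y$. After passing to a subsequence, there are a Ricci limit space $X$ and a map $\iota:Y\to X$ such that
\be\label{iota}
\min\{d_X(\iota y,\iota y'),\delta\}=\min\{d_Y(y,y'),\delta\}\qquad\forall\, y,y'\in Y .
\ee
If $y_j\to y$ and $B(y_j,r)\subset E_j$ for some $r\le\delta/2$, then $\iota$ maps $B_Y(y,r)$ isometrically onto $B_X(\iota y,r)$. If also $\liminf_j\vol B(y_j,r)>0$, then $X$ is noncollapsed.
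\end{thm}

\begin{proof}
Let $N_j\supset T_{\delta/2}(E_j)$ be given by Theorem~\ref{closed-thm}. A curve of length less than $\delta/2$ which starts in $E_j$ stays in $T_{\delta/2}(E_j)$, whether it is taken in $M_j$ or in $N_j$. So the balls of radius at most $\delta/2$ about points of $E_j$ are the same in both manifolds. Cutting minimizing geodesics in half, we also get
\be\label{trunc}
\min\{d_{N_j},\delta\}=\min\{d_{M_j},\delta\}\quad\textrm{ on }E_j\times E_j .
\ee
Since $E_j\to Y$, the $E_j$ are covered by a bounded number of balls of radius $\delta/4$. They are connected, so by (\ref{trunc}) their diameters in $N_j$ are bounded. Choose base points in $E_j$. By Gromov's compactness theorem a subsequence of the $N_j$ converges to a Ricci limit space $X$. By (\ref{trunc}) the inclusions $E_j\to N_j$ are equicontinuous, so a further subsequence converges to a map $\iota$ satisfying (\ref{iota}).

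By (\ref{iota}), $\iota$ preserves distances on $B_Y(y,r)$. Any $x\in B_X(\iota y,r)$ is a limit of points $x_j\in B(y_j,r)\subset E_j$. A subsequence of these converges to some $y'\in Y$ with $\iota y'=x$, and $y'\in B_Y(y,r)$ by (\ref{iota}). The last claim follows from volume comparison in $N_j$.
\end{proof}

The glued limit spaces of \cite{PS} are defined when the closures of the regions $M_j^{\delta_i}$ converge to compact spaces $Y^{\delta_i}$ for a sequence $\delta_i$ decreasing to $0$. A glued limit is an increasing union of isometric copies of the $Y^{\delta_i}$.

\begin{cor}\label{glued-cor}
Regard $Y^{\delta_i}$ as a subset of $Y^{\delta_{i+1}}$ by a subsequential limit of the inclusions. Then each point of $Y^{\delta_i}$ has a neighborhood in $Y^{\delta_{i+1}}$ which is isometric to a ball in a Ricci limit space. In particular every glued limit is a countable union of subsets of Ricci limit spaces.
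\end{cor}

\begin{proof}
Let $y\in Y^{\delta_i}$ be the limit of points $y_j$ with $\rho(y_j)\ge\delta_i$, and let $r=(\delta_i-\delta_{i+1})/4$. The balls $E_j=\bar B(y_j,r)$ lie in both $M_j^{\delta_{i+1}}$ and $M_j^{\delta_i/2}$. A subsequence converges to a compact subset of $Y^{\delta_{i+1}}$ containing the open ball $B(y,r)$. Apply Theorem~\ref{limit-thm} with $\delta=\delta_i/2$.
\end{proof}

\begin{rmrk}
For $n\le4$ this explains which local properties the limits in \cite{PS} have: all those of limits of closed manifolds. Examples are the uniqueness of the dimension \cite{CN} and, without collapse, the rectifiability of the singular strata \cite{CJN} and the topological regularity results of \cite{ST,BPS}. In particular noncollapsed glued limits are countably $\mathcal H^n$ rectifiable by \cite{ChCo3}, as asked in \cite{PS}. Several of these statements can also be obtained by localizing their proofs (cf.\ \cite{Perales,ST}). Corollary~\ref{glued-cor} makes such a localization unnecessary.
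\end{rmrk}

The manifolds $N$ in Theorem~\ref{closed-thm} may be very long, so $X$ need not be compact.

\begin{question}
In Theorem~\ref{closed-thm}, can the diameter of $N$ be bounded in terms of $K$, $\delta$ and the number of balls of radius $\delta$ needed to cover $E$?
\end{question}

\section{Examples in Dimensions Five and Higher}\label{sect-counter}

In this final section we prove Theorem~\ref{counter-thm}. We write down a metric of nonnegative Ricci curvature on $\R^5$, find a test function on a large box, and apply the maximum principle to the conformal factor.

\subsection{A Metric with Nonnegative Ricci Curvature}

The metric is a doubly warped product of the kind used by Nabonnand \cite{Nab} and by Pan and Wei \cite{PW}. We tune it so that the radial Ricci curvature vanishes identically.

\begin{ex}\label{ex-metric}
Let $s$ be the radial coordinate on $\R^4$, let $x=s^2$, and let $z$ be the coordinate on $\R$. On $\R^4\times\R$ define
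\be
g_0=\frac{ds^2}{V}+s^2g_{S^3}+h^2dz^2,\qquad V=\frac{(1+x)^3}{(1+2x/3)^4},\qquad h=\frac1{\sqrt{1+x}} .
\ee
This is a smooth metric with $\Ric\ge0$. The unit vectors $e_1=\sqrt V\partial_s$ and $e_2=h^{-1}\partial_z$ are eigenvectors of $\Ric$, with
\be\label{ric12}
\Ric(e_1,e_1)=0,\qquad \Ric(e_2,e_2)=\frac{4(1+x)^2}{(1+2x/3)^5}.
\ee
\end{ex}

\begin{proof}
The metric is smooth because $V$ and $h$ are smooth positive functions of $x$ and $V(0)=1$. Let a prime denote the derivative along $e_1$. Then
\[
(s')^2=V,\qquad \frac{s''}s=\frac{dV}{dx}=\frac{(1-2x)V}{(1+x)(3+2x)},\qquad \frac{s'h'}{sh}=-\frac V{1+x},
\]
and
\[
\frac{h''}h=\frac{(2x-1)V}{(1+x)^2}-\frac x{1+x}\frac{dV}{dx}=-3\frac{dV}{dx}.
\]
The Ricci tensor of a doubly warped product is diagonal. Its eigenvalues on $e_1$ and $e_2$ are $-3s''/s-h''/h$ and $-h''/h-3s'h'/(sh)$, which gives (\ref{ric12}). The eigenvalue on $S^3$ is
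\[
-\frac{s''}s+\frac{2(1-V)}{x}-\frac{s'h'}{sh}=\frac2x\left(1-\frac{(1+x)^2(1+4x/3)}{(1+2x/3)^5}\right).
\]
This is nonnegative because the five numbers $1+x$, $1+x$, $1+4x/3$, $1$, $1$ have arithmetic mean $1+2x/3$.
\end{proof}

Let $o$ be the origin. For $S\ge1$ let $D_S=\{s<S,\ |z|<S^3\}$. We have $V^{-1/2}\ge4s/9$ everywhere and $h\ge1/(2S)$ on $D_S$. Hence
\be\label{box}
d(o,\partial D_S)\ge S^2/5 .
\ee

\subsection{A Test Function}

\begin{lem}\label{lem-test}
Let $A\ge1$. For all large $S$ there is a smooth function $\psi\ge-3$ on $D_S$ with $\psi(o)=0$, such that at each point of $D_S$ some unit vector $v$ satisfies
\be\label{test}
\Delta\psi+3\Hess\psi(v,v)+\Ric(v,v)\le-A/S^4 .
\ee
\end{lem}

\begin{proof}
Let $\eta_0=1/(4A)$. Since $\int_0^1 d\sigma/\sigma=\infty$, there are $\sigma_0>0$ and a smooth nondecreasing function $q(\sigma)$ such that
\[
q=0\textrm{ on }[0,\sigma_0],\qquad q=A\textrm{ on }[1/A,\infty),\qquad \sigma\frac{dq}{d\sigma}\le\frac{\eta_0}2 .
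\]
Let $Q(\sigma)=q(\sigma)-A\sigma$, so that $-1\le Q\le A$ on $[0,1]$. Put $\sigma=s/S$ and define
\[
\psi=\frac{G(s)-z}{S^3},\qquad G(0)=0,\qquad G'=\frac{Q(\sigma)}h .
\]
Then $dG/ds=Q(\sigma)(1+2x/3)^2/(1+x)$. Near $s=0$ this is $s$ times a smooth function of $x$, so $\psi$ is smooth. Also $dG/ds\ge-(1+s^2)$, so $G\ge-2S^3$ and $\psi\ge-3$ on $D_S$.

For $s>0$ let $\alpha=s'/s$ and $\beta=-h'/h=\alpha x/(1+x)$. Using $\Hess z(e_1,e_2)=\beta/h$, we compute
\begin{align*}
S^3h\,\Hess\psi(e_1,e_1)&=Q'+\beta Q, & S^3h\,\Hess\psi(e_2,e_2)&=-\beta Q,\\
S^3h\,\Hess\psi(e_1,e_2)&=-\beta, & S^3h\,\Delta\psi&=Q'+3\alpha Q,
\end{align*}
where $Q'=\alpha\sigma\,dQ/d\sigma$. Take $v=\eta e_1+\kappa e_2$ with $\eta\in[0,1]$ and $\kappa=\sqrt{1-\eta^2}$. Observe that
\be\label{h-alpha}
\frac h\alpha=\frac{s(1+2x/3)^2}{(1+x)^2}\le s,\qquad \frac h\alpha\Ric(v,v)=\frac{4\kappa^2s}{(1+2x/3)^3}\le\frac{14\kappa^2}{s^5}.
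\ee
Let $I$ be $S^3h/\alpha$ times the left side of (\ref{test}). Then
\be\label{I}
I\le(1+3\eta^2)\,\sigma\frac{dQ}{d\sigma}+\frac{3Q}{1+x}+\frac{6x}{1+x}\,\eta(\eta Q-\kappa)+\frac{14\kappa^2}{S^2\sigma^5}.
\ee
By the first part of (\ref{h-alpha}), it suffices to show $I\le-A\sigma$.

Where $0<\sigma\le\sigma_0$, take $\eta=1$. Here $\kappa=0$ and $Q=-A\sigma$, so $I\le-4A\sigma$.

Where $\sigma_0\le\sigma<1$, take $\eta=\eta_0$ and assume $S\ge1/\sigma_0$. Then $x\ge1$, $\eta Q\le1/4$ and $\kappa\ge3/4$, so the third term in (\ref{I}) is at most $-3\eta_0/2$. The first term is at most $-A\sigma+\eta_0$. Therefore
\[
I\le-A\sigma-\frac{\eta_0}2+\frac{3A}{S^2\sigma_0^2}+\frac{14}{S^2\sigma_0^5}\le-A\sigma
\]
for large $S$. On the axis $s=0$, (\ref{test}) follows by continuity along radial rays.
\end{proof}

\subsection{No Uniform Conformal Completion}

The next lemma is a version of Yau's Schwarz lemma for conformal metrics \cite{Yau73}. We include its short proof.

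\begin{lem}\label{lem-schwarz}
Let $(M,g)$ be the interior of a compact Riemannian manifold with smooth boundary, of dimension $n\ge3$. If $\hat g=e^{2w}g$ is complete with Ricci curvature bounded below, then $w\to+\infty$ at $\partial M$.
\end{lem}

\begin{proof}
Let $\tilde\rho$ be a smooth positive function on $M$ equal to $\rho$ near $\partial M$. The scalar curvature of $\tilde\rho^{-2}g$ tends to $-n(n-1)$ at $\partial M$, so it is $\le-1$ outside a compact set. Write $\tilde\rho^{-2}g=U^{4/(n-2)}\hat g$, and take all derivatives with respect to $\hat g$. The conformal law for scalar curvature gives, outside that compact set,
\be\label{yamabe}
\frac{4(n-1)}{n-2}\Delta U\ge U^p-bU,\qquad p=\frac{n+2}{n-2},
\ee
for some constant $b$. It suffices to show that $U$ is bounded.

If it is not, then $Z=(1+U)^{-\gamma}$, with $\gamma=(p-1)/2$, has infimum $0$. The Omori--Yau principle \cite{Yau75} states that a smooth function bounded below, on a complete manifold with Ricci curvature bounded below, has a minimizing sequence along which $|\nabla Z|\to0$ and $\liminf\Delta Z\ge0$. Along this sequence $U\to\infty$, while
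\[
\frac{\gamma\,\Delta U}{(1+U)^p}=\frac{\gamma+1}\gamma|\nabla Z|^2-Z\Delta Z
\]
has $\limsup\le0$. This contradicts (\ref{yamabe}).
\end{proof}

We now prove Theorem~\ref{counter-thm}:

\begin{proof}
Fix $A>\max\{1,100e^6\Lambda\}$, and let $S$ and $\psi$ be as in Lemma~\ref{lem-test}. By (\ref{box}) there is a compact connected domain $D\subset D_S$ with smooth boundary whose interior contains $\bar B(o,S^2/6)$. Let $M$ be the product of the interior of $D$ with a flat torus of dimension $n-5$. We write $g_0$, $\psi$ and $o$ also for the product metric, the pulled back function and a point above the origin. Let $g=100S^{-4}g_0$. Then $\Ric_g\ge0$, and $o$ lies at $g$-distance more than $1$ from $\partial M$.

Suppose $e^{2w}g$ is complete, $w(o)\le0$, and $\Ric_{e^{2w}g}\ge-\Lambda$. Then $\hat g=e^{2w}g_0$ is complete with
\be\label{assumed}
\Ric_{\hat g}\ge-100\Lambda S^{-4}\,\hat g .
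\ee
By Lemma~\ref{lem-schwarz}, $w+\psi$ attains its minimum at a point $y\in M$. At $y$, with derivatives taken for $g_0$,
\[
w\le w(o)+\psi(o)-\psi\le3,\qquad \Hess w\ge-\Hess\psi .
\]
Let $v$ satisfy (\ref{test}) at $y$. Let $e$ be a $g_0$-unit vector which is the sum of $\sqrt{3/(n-2)}\,v$ and a vector tangent to the torus. Then $(n-2)\Hess\psi(e,e)=3\Hess\psi(v,v)$ and $\Ric(e,e)\le\Ric(v,v)$. The gradient term in (\ref{conformal}) is nonpositive, so
\[
\Ric_{\hat g}(e,e)\le\Ric(v,v)+\Delta\psi+3\Hess\psi(v,v)\le-\frac A{S^4}\le-\frac A{e^6S^4}\,\hat g(e,e).
\]
This contradicts (\ref{assumed}).
\end{proof}

These examples collapse as $\Lambda\to\infty$. They are also domains in complete manifolds of nonnegative Ricci curvature, so they obstruct only conformal completions. This leaves two questions.

\begin{question}
Does Theorem~\ref{main-thm} hold for $n\ge5$ under a lower bound on the volumes of balls, with constants depending on that bound?
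\end{question}

\begin{question}\label{q-high}
For $n\ge5$, is the $\delta$ inner region of every open manifold with $\Ric\ge-K$ contained in a complete $n$ dimensional manifold whose Ricci curvature is bounded below in terms of $n$, $K$ and $\delta$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ANRV} L. Ambrosio, F. Nobili, F. Renzi and F. Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.

\bibitem{BV} L. Benatti and I. Y. Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.

\bibitem{BPS} E. Bru\`e, A. Pigati and D. Semola, \emph{Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below}, arXiv:2405.03839.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky and P. Yang, \emph{An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature}, Ann. of Math. 155 (2002).

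\bibitem{ChCo96} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{ChCo1} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem{ChCo3} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000).

\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

\bibitem{CN} T. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem{Cordes} H. O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. 131 (1956).

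\bibitem{Gromov} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{HS} B.-X. Han and K.-T. Sturm, \emph{Curvature-dimension conditions under time change}, arXiv:1907.05761.

\bibitem{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).

\bibitem{Hochard} R. Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed $3$-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.

\bibitem{MQ} S. Ma and J. Qing, \emph{On $n$-superharmonic functions and some geometric applications}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{MN} O. M\"uller and M. Nardmann, \emph{Every conformal class contains a metric of bounded geometry}, arXiv:1303.5957.

\bibitem{Nab} P. Nabonnand, \emph{Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris 291 (1980).

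\bibitem{NO} K. Nomizu and H. Ozeki, \emph{The existence of complete Riemannian metrics}, Proc. Amer. Math. Soc. 12 (1961).

\bibitem{PW} J. Pan and G. Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. 32 (2022).

\bibitem{Perales} R. Perales, \emph{Convergence of manifolds and metric spaces with boundary}, J. Topol. Anal. 12 (2020).

\bibitem{PS} R. Perales and C. Sormani, \emph{Sequences of open Riemannian manifolds with boundary}, Pacific J. Math. 270 (2014); arXiv:1301.3961.

\bibitem{PV} S. Pigola and G. Veronelli, \emph{The smooth Riemannian extension problem}, arXiv:1606.08320.

\bibitem{Safonov} M. V. Safonov, \emph{On the classical solution of nonlinear elliptic equations of second order}, Math. USSR-Izv. 33 (1989).

\bibitem{Simon} M. Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012).

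\bibitem{ST} M. Simon and P. Topping, \emph{Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, arXiv:1706.09490.

\bibitem{Sturm} K.-T. Sturm, \emph{Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows}, arXiv:1910.13712.

\bibitem{Wong} J. Wong, \emph{An extension procedure for manifolds with boundary}, Pacific J. Math. 235 (2008).

\bibitem{Xu} S. Xu, \emph{Precompactness of domains with lower Ricci curvature bound under Gromov--Hausdorff topology}, arXiv:2311.05140.

\bibitem{Yau73} S.-T. Yau, \emph{Remarks on conformal transformations}, J. Differential Geom. 8 (1973).

\bibitem{Yau75} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975).

\end{thebibliography}

\end{document}
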